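# A short proof of scattering for the positive density Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borie, Hadama and Sabin proved that small perturbations of a Penrose stable homogeneous state of the Hartree equation scatter in every dimension $d\ge3$, at the optimal Sobolev and Schatten exponents. We give a short proof of their theorem under the same hypotheses. The nonlinear response of the background is controlled by one dispersive estimate, which follows from a change of variables. The contribution of the initial perturbation is reduced to the free flow by a variation bound.

## 1. The theorem and what is new

Throughout, $d\ge3$ and
$$s=\frac d2-1,\qquad \alpha=\frac{2d}{d+1},\qquad \beta=\alpha'=\frac{2d}{d-1},\qquad \Lambda=(1-\Delta)^{1/2},\qquad S(t)=e^{it\Delta}.$$
Note that $4/3<\alpha<2$. The Fourier transform is unitary, and inner products are antilinear in the first variable. We write $\mathfrak S^p$ for the Schatten classes on $L^2(\mathbb R^d)$, and $\mathcal H^{s,p}$ for the space of operators with norm $\|\Lambda^sQ\Lambda^s\|_{\mathfrak S^p}$. A function $g(\xi)$ is identified with the multiplier $g(-i\nabla)$.

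The Hartree equation is
$$i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma],\qquad \rho_\gamma(x)=\gamma(x,x).\tag{1}$$

**Theorem** ([BHS, Theorem 1]). *Let $w$ be a real tempered distribution with $\hat w$ even, continuous and bounded. Let $0\le g\in L^1(\mathbb R^d)$ satisfy*
$$\langle\xi\rangle^{4s}g\in L^\infty,\qquad \sup_{|\omega|=1}\int_0^\infty t\,|\hat g(t\omega)|\,dt<\infty.\tag{2}$$
*Put $K(t,k)=2\hat w(k)\sin(t|k|^2)\hat g(2tk)$ and assume the Penrose condition*
$$\inf_{\operatorname{Re}\lambda>0,\ k\in\mathbb R^d}\Big|1+\int_0^\infty e^{-\lambda t}K(t,k)\,dt\Big|>0.\tag{3}$$
*Then there is $\varepsilon_0>0$ with the following property. If $\|Q_{\rm in}\|_{\mathcal H^{s,\alpha}}\le\varepsilon_0$, equation (1) has a solution $\gamma=g+Q$ with*
$$Q(0)=Q_{\rm in},\qquad Q\in C(\mathbb R;\mathcal H^{s,2}),\qquad \rho_Q\in L^2(\mathbb R;H^s).$$
*Moreover, there are $Q_\pm\in\mathcal H^{s,\beta}$ such that*
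$$\lim_{t\to\pm\infty}\|Q(t)-S(t)Q_\pm S(-t)\|_{\mathcal H^{s,\beta}}=0 .$$

As usual, the constant $\rho_g$ drops out of the commutator, so the potential in (1) is $w*\rho_Q$. The equation is understood between Schwartz test functions.

The diagonal of a kernel is defined by mollification. Let $J_\epsilon$ be convolution with a standard even mollifier $j_\epsilon\in C_c^\infty$. For a bounded operator $\gamma$, the kernel of $J_\epsilon\gamma J_\epsilon$ is smooth, with diagonal
$$\rho^\epsilon_\gamma(x)=\langle j_\epsilon(\cdot-x),\gamma\, j_\epsilon(\cdot-x)\rangle .$$
We set $\rho_\gamma=\lim_{\epsilon\to0}\rho_\gamma^\epsilon$ in $L^1_{\rm loc}(dt\,dx)$. We prove that this limit exists wherever it is used.

### Earlier results

Lewin and Sabin [LS] proved the first result of this kind, in dimension two. Chen, Hong and Pavlović [CHP] treated $d\ge3$ above the critical regularity, with further conditions on $w$. Collot and de Suzzoni [CS1, CS2] reached the critical regularity in a random field formulation, for smaller classes of data and potentials. Hadama [H] obtained the optimal exponents for $d=3$, and Borie, Hadama and Sabin [BHS] proved the theorem above. Later work treats other questions, such as the semiclassical limit [Sm] and the exchange term [NY].

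To my knowledge, [BHS] contains the only previous proof of the full statement. It develops factorized fractional Leibniz rules for operators and for densities, Strichartz estimates with operator-valued weights, and two Christ–Kiselev lemmas in Schatten classes. It then estimates five types of reaction terms separately.

### What is new

The contribution of this paper is a proof that needs none of those tools. It rests on two observations.

1. **The background needs no Schatten estimates.** Averaging Galilean boosts over the momentum gives a dispersive estimate for $L^2$ data (Lemma 2). With ordinary Strichartz estimates, this bounds the whole nonlinear part of the background density. The bound (Proposition 3) uses only $g\in L^1\cap L^\infty$ and needs no cancellation between terms.

2. **The perturbation reduces to the free flow.** In the interaction picture, the evolution of $Q_{\rm in}$ has finite $\alpha$-variation in $\mathcal H^{s,\alpha}$. This follows from the scalar Strichartz estimate applied to each singular vector. Since $\alpha<2$, the free density estimate then transfers to the perturbed flow (Proposition 7).

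The free density estimate is also proved here, from one case of the inequality of Frank, Lewin, Lieb and Seiringer [FLLS]. No result of [BHS] is used.

Several ideas are borrowed. The fixed point for the density comes from [LS], and the linear response is inverted as in [BHS]. Writing the background in plane waves and separating the first iterate follows [CS1, CS2]. Lemma 2 is an analogue of the dispersive estimate for kinetic transport [CP]. Lemma 5 combines a frequency-localized estimate of the type in [B+] with a Hilbert–Schmidt computation of the type in [CHP]. Lemma 6 is the dyadic argument behind [CK] and the embedding $V^p\subset U^2$ for $p<2$ (see [HHK]).

## 2. Preliminaries

Until the last step, time runs over $\mathbb R_+=[0,\infty)$. Put
$$X=L^2_tH^s_x,\qquad DG(t)=-i\int_0^tS(t-\tau)G(\tau)\,d\tau .$$
Implicit constants depend only on $d$, $g$ and $w$.

We use the Sobolev, Hardy–Littlewood–Sobolev and Khintchine inequalities, complex interpolation, the Paley–Wiener theorem, and the following three results.

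**Strichartz estimates** for the admissible pair $(4,\beta)$ [C, Theorem 2.3.3]. For every interval $I$,
$$\|Sf+DG\|_{L^4L^\beta}\lesssim\|f\|_2+\|G\|_{L^{4/3}L^\alpha},\qquad \Big\|\int_IS(-t)G\,dt\Big\|_2\lesssim\|G\|_{L^{4/3}(I;L^\alpha)}.\tag{4}$$

**The scalar Kato–Ponce inequality** [GO, Theorem 1]. If all exponents lie in $(1,\infty)$ and $1/p=1/p_1+1/p_2=1/p_3+1/p_4$, then
$$\|\Lambda^s(uv)\|_p\lesssim\|\Lambda^su\|_{p_1}\|v\|_{p_2}+\|u\|_{p_3}\|\Lambda^sv\|_{p_4}.\tag{5}$$

**The free orthonormal Strichartz estimate** [FLLS, Theorem 2]. The operator $A_F=\int_{\mathbb R}S(-t)F(t,x)S(t)\,dt$ satisfies
$$\|A_F\|_{\mathfrak S^{d+2}}\lesssim\|F\|_{L^{1+d/2}(\mathbb R^{1+d})}.\tag{6}$$

### Products

For a separable Hilbert space $\mathfrak h$, let $W^{s,p}(\mathfrak h)$ have the norm $\|\Lambda^su\|_{L^p(\mathbb R^d;\mathfrak h)}$.

**Lemma 1.** *For $a,b\in[\beta,4]$ and scalar $V$,*
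$$\|\langle u,v\rangle_{\mathfrak h}\|_{H^s}\lesssim\|u\|_{W^{s,a}(\mathfrak h)}\|v\|_{W^{s,b}(\mathfrak h)},\qquad \|Vu\|_{W^{s,b'}(\mathfrak h)}\lesssim\|V\|_{H^s}\|u\|_{W^{s,a}(\mathfrak h)}.$$

*Proof.* First let $\mathfrak h=\mathbb C$. By Sobolev, $W^{s,a}$ and $W^{s,b}$ embed in $L^p$ for $4\le p\le2d$, and $H^s$ embeds in $L^p$ for $2\le p\le d$. Put $1/a^*=1/2-1/a$ and $1/b^*=1/2-1/b$, so that $a^*,b^*\in[4,2d]$. The first bound is (5) with the pairs $(a,a^*)$ and $(b^*,b)$. The second is (5) with the pairs $(2,b^*)$ and $(m,a)$, where $1/m=1/a^*+1/b^*\in[1/d,1/2]$.

In general, by density, assume that $u$ and $v$ have finitely many components $u_n,v_n$ in an orthonormal basis. Put $u^\theta=\sum\theta_nu_n$, with independent random signs $\theta_n$. Then
$$\langle u,v\rangle_{\mathfrak h}=\mathbb E\,\overline{u^\theta}v^\theta,\qquad (Vu)^\theta=Vu^\theta,\qquad \mathbb E\|u^\theta\|_{W^{s,p}}^p\simeq\|u\|^p_{W^{s,p}(\mathfrak h)},$$
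the last by Khintchine's inequality. Average the scalar bounds and apply Hölder's inequality, using $a,b\ge2\ge b'$. ∎

### The propagator

Let $Y$ be the Banach space of functions $u=Sf+DG$, with norm $\|f\|_{H^s}+\|G\|_{L^{4/3}W^{s,\alpha}}$. Here $f=u(0)$ and $G=(i\partial_t+\Delta)u$. By (4), $Y$ embeds in $C_bH^s\cap L^4W^{s,\beta}$. Lemma 1 gives
$$\|Vu\|_{L^{4/3}(I;W^{s,\alpha})}\lesssim\|V\|_{L^2(I;H^s)}\|u\|_Y.$$

From now on, potentials $V,V'$ are small in $X$. They may be complex, so $Q_{\rm in}$ need not be self-adjoint. The equation $u=Sf+D(Vu)$ is solved in $Y$ by the Neumann series
$$U_Vf=\sum_{n\ge0}u_n,\qquad u_0=Sf,\qquad u_{n+1}=D(Vu_n),$$
and
$$\|U_V\|_{H^s\to Y}\lesssim1,\qquad\|U_V-U_{V'}\|_{H^s\to Y}\lesssim\|V-V'\|_X.\tag{7}$$
By (4), the operators $\Omega_V(t)=\Lambda^sS(-t)U_V(t)\Lambda^{-s}$ satisfy
$$\|\Omega_V(t)-\Omega_V(t')\|_{L^2\to L^2}\lesssim\|V\|_{L^2([t',t];H^s)}.\tag{8}$$

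By (2), $\gamma_0=g+Q_{\rm in}$ maps $H^{-s}$ to $H^s$. Taking adjoints for the $L^2$ pairing, define
$$\gamma_V(t)=U_V(t)\,\gamma_0\,U_{\bar V}(t)^*.$$
For Schwartz $\phi$, the equation for $U_V$ gives, in $H^{-s}$,
$$U_V(t)^*\phi=\phi+i\int_0^tU_V(\tau)^*(-\Delta+\bar V(\tau))\phi\,d\tau .$$
Differentiating $\langle U_V^*\phi,\gamma_0U_{\bar V}^*\psi\rangle$ shows that $i\partial_t\gamma_V=[-\Delta+V,\gamma_V]$. To solve (1), we therefore need $V=w*\rho_{\gamma_V-g}$.

## 3. The background

Put
$$d\mu=(2\pi)^{-d}g(\xi)\,d\xi,\qquad \mathfrak h=L^2(\mu),\qquad Mz=\int z\,d\mu(\xi).$$
Since $\mu$ is finite, scalar functions can be regarded as $\mathfrak h$-valued functions that are constant in $\xi$.

The background is a mixture of plane waves with weight $\mu$. We look for the evolved plane waves in the form
$$e_V(t,x,\xi)=e^{i(x\cdot\xi-t|\xi|^2)}\big(1+z_V(t,x,\xi)\big).$$
The Schrödinger equation with potential $V$ becomes
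$$z_V=\mathbf DV+\mathbf D(Vz_V),\tag{9}$$
where
$$(\mathbf S(t)a)(x,\xi)=\big(S(t)a(\cdot,\xi)\big)(x-2t\xi),\qquad \mathbf DG(t)=-i\int_0^t\mathbf S(t-\tau)G(\tau)\,d\tau .$$
The group $\mathbf S(t)$ multiplies $\hat a(k,\xi)$ by $e^{-it(|k|^2+2k\cdot\xi)}$, so it commutes with $\Lambda^s$.

For each fixed $\xi$, the estimates (4) hold for $\mathbf S$ and $\mathbf D$ with the same constants, because translations preserve Lebesgue norms. Take the $L^2(\mu)$ norm and use Minkowski's inequality, noting that $4,\beta\ge2\ge4/3,\alpha$. This gives
$$\begin{aligned}\|\mathbf DG\|_{L^4W^{s,\beta}(\mathfrak h)}&\lesssim\|G\|_{L^{4/3}W^{s,\alpha}(\mathfrak h)},\\ \Big\|\int_I\mathbf S(-t)G\,dt\Big\|_{H^s(\mathfrak h)}&\lesssim\|G\|_{L^{4/3}(I;W^{s,\alpha}(\mathfrak h))}.\end{aligned}\tag{10}$$

These bounds control neither the source $\mathbf DV$ in (9) nor the average $M\mathbf D(Vz_V)$. The next lemma controls both. Let
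$$r=\frac{4d}{2d-3}.$$
Then $r\in[\beta,4]$, because $d\ge3$.

**Lemma 2.** *For scalar $V$ and $\mathfrak h$-valued $G$,*
$$\|\mathbf DV\|_{L^4W^{s,r}(\mathfrak h)}\lesssim\|V\|_X,\qquad\|M\mathbf DG\|_X\lesssim\|G\|_{L^{4/3}W^{s,r'}(\mathfrak h)}.$$

*Proof.* For scalar $f\in L^2$, consider the function
$$x\longmapsto\|(\mathbf S(t)f)(x)\|_{\mathfrak h}^2=(2\pi)^{-d}\int|(S(t)f)(x-2t\xi)|^2g(\xi)\,d\xi .$$
Its $L^1$ norm is at most $\|g\|_1\|f\|_2^2$. By the change of variables $y=x-2t\xi$, its $L^\infty$ norm is at most $|t|^{-d}\|g\|_\infty\|f\|_2^2$. Since $d(1-2/r)=3/2$, its $L^{r/2}$ norm is $\lesssim|t|^{-3/2}\|f\|_2^2$. This proves the first of the bounds
$$\|\mathbf S(t)f\|_{L^r(\mathfrak h)}\lesssim|t|^{-3/4}\|f\|_2,\qquad\|M\mathbf S(t)a\|_2\lesssim|t|^{-3/4}\|a\|_{L^{r'}(\mathfrak h)},$$
and the second is its dual. By Hardy–Littlewood–Sobolev, convolution with $|t|^{-3/4}$ maps $L^2(\mathbb R)$ to $L^4(\mathbb R)$ and $L^{4/3}(\mathbb R)$ to $L^2(\mathbb R)$. Apply this to $\Lambda^sV$ and $\Lambda^sG$. ∎

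Let $Z$ be the sum space
$$Z=L^4W^{s,\beta}(\mathfrak h)+L^4W^{s,r}(\mathfrak h).$$
By Sobolev, $Z\subset L^4_{t,x}(\mathfrak h)$. Lemma 1 with $a,b\in\{\beta,r\}$, and Hölder's inequality in time, give
$$\begin{aligned}\|M(z\overline{z'})\|_X&\lesssim\|z\|_Z\|z'\|_Z,\\ \|Vz\|_{L^{4/3}W^{s,\alpha}(\mathfrak h)}+\|Vz\|_{L^{4/3}W^{s,r'}(\mathfrak h)}&\lesssim\|V\|_X\|z\|_Z.\end{aligned}\tag{11}$$
Hence, by (10) and Lemma 2,
$$\|\mathbf DV\|_Z\lesssim\|V\|_X,\qquad\|\mathbf D(Vz)\|_Z+\|M\mathbf D(Vz)\|_X\lesssim\|V\|_X\|z\|_Z.\tag{12}$$
For small $V$, equation (9) is therefore solved in $Z$ by
$$z_V=\sum_{n\ge1}z_n,\qquad z_0=1,\qquad z_{n+1}=\mathbf D(Vz_n).$$
Subtracting two copies of (9) and using (12), we also get
$$\|z_V\|_Z\lesssim\|V\|_X,\qquad\|z_V-z_{V'}\|_Z\lesssim\|V-V'\|_X.\tag{13}$$

Using (9), expand
$$M(e_V\overline{e_{\bar V}})=M1+\ell(V)+\mathcal N(V),\tag{14}$$
where $M1=\rho_g$ and
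$$\begin{aligned}\ell(V)&=M\mathbf DV+\overline{M\mathbf D\bar V},\\ \mathcal N(V)&=M\mathbf D(Vz_V)+\overline{M\mathbf D(\bar Vz_{\bar V})}+M(z_V\overline{z_{\bar V}}).\end{aligned}$$

**Proposition 3.** *Assume only that $0\le g\in L^1\cap L^\infty$. Then $\mathcal N(0)=0$ and, for small $V,V'\in X$,*
$$\|\mathcal N(V)-\mathcal N(V')\|_X\lesssim(\|V\|_X+\|V'\|_X)\|V-V'\|_X.$$

*Proof.* By (11) and (12), each term of $\mathcal N$ is a bounded real-bilinear map into $X$, evaluated at two of $V,\bar V,z_V,z_{\bar V}$. Now use (13). ∎

It remains to check that (14) is the density of $U_VgU_{\bar V}^*$. For a function $a(x,\xi)$, define
$$\operatorname{Op}(a)\phi(x)=(2\pi)^{-d/2}\int e^{ix\cdot\xi}a(x,\xi)g(\xi)\hat\phi(\xi)\,d\xi .$$
Then $\operatorname{Op}(1)=g$ and $\operatorname{Op}(Va)=V\operatorname{Op}(a)$. By Cauchy–Schwarz, $|\operatorname{Op}(a)\phi(x)|\lesssim\|a(x)\|_{\mathfrak h}\|\phi\|_2$.

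For $a\in L^2(\mathfrak h)$, the kernel of $\operatorname{Op}(a)$ in Fourier variables $(\eta,\xi)$ is $(2\pi)^{-d/2}\hat a(\eta-\xi,\xi)g(\xi)$. It follows that
$$S(t)\operatorname{Op}(a)S(-t)=\operatorname{Op}(\mathbf S(t)a),\qquad\|\operatorname{Op}(a)\|_{\mathcal H^{s,2}}\lesssim\|a\|_{H^s(\mathfrak h)}.\tag{15}$$
The inequality uses $\langle\xi+k\rangle^{2s}\langle\xi\rangle^{2s}g(\xi)\lesssim\langle k\rangle^{2s}$, which follows from (2).

**Lemma 4.** *We have $U_V(t)g=\operatorname{Op}(1+z_V(t))S(t)$ and $\rho_{U_VgU_{\bar V}^*}=M(e_V\overline{e_{\bar V}})$.*

*Proof.* Let $\phi\in L^2$. By (15),
$$D\big(\operatorname{Op}(G)S\phi\big)=\operatorname{Op}(\mathbf DG)S\phi\qquad\text{for }G\in L^1_{\rm loc}(\mathbb R_+;L^2(\mathfrak h)).$$
This applies to each $G=Vz_n$, since $W^{s,\alpha}(\mathfrak h)\subset L^2(\mathfrak h)$. By induction, the $n$th term of the series for $U_Vg\phi$ is $\operatorname{Op}(z_n)S\phi$. Summing in $L^4_{t,x}$ proves the first identity for almost every $t$. Both sides are continuous in $t$ with values in $L^2$, by (9) and (10), so it holds for every $t$.

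The identity says that $U_V(t)g\phi=(2\pi)^{-d/2}\int e_V(t,\cdot,\xi)g(\xi)\hat\phi(\xi)\,d\xi$. Hence, for $\psi\in C_c^\infty$, the Fourier transform of $U_V(t)^*\psi$ equals $(2\pi)^{-d/2}\langle e_V(t,\cdot,\xi),\psi\rangle$ for $\mu$-almost every $\xi$. Therefore
$$\langle\psi,U_VgU_{\bar V}^*\psi\rangle=\int\langle\psi,e_V\rangle\langle e_{\bar V},\psi\rangle\,d\mu .$$
Taking $\psi=j_\epsilon(\cdot-x)$ shows that the mollified density is $M(J_\epsilon e_V\,\overline{J_\epsilon e_{\bar V}})$. The functions $e_V$ and $e_{\bar V}$ lie in $L^2_{\rm loc}(dt\,dx;\mathfrak h)$. So this converges to $M(e_V\overline{e_{\bar V}})$ in $L^1_{\rm loc}$. ∎

## 4. The free flow

The case $\sigma=-s$ of the next lemma gives the free density estimate. The case $\sigma=s$ is used for scattering.

**Lemma 5.** *For $\sigma=\pm s$ and Schwartz $F$ on $\mathbb R^{1+d}$,*
$$\|\Lambda^\sigma A_F\Lambda^{-\sigma-2s}\|_{\mathfrak S^\beta}\lesssim\|F\|_{L^2H^\sigma}.$$

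*Proof.* Let $\tilde F$ be the space-time Fourier transform of $F$. The Fourier kernel of $A_F$ is a constant times $\tilde F(|\xi|^2-|\eta|^2,k)$, where $k=\eta-\xi$.

For $N=1,2,4,\dots$, let $P_N$ be the projection onto the frequencies $N\le\langle\xi\rangle<2N$. Split $T=\Lambda^\sigma A_F\Lambda^{-\sigma-2s}$ into blocks $P_NTP_{N'}$. Call a block *near* if $N'/N\in\{\frac12,1,2\}$, and *far* otherwise.

*Near blocks.* Writing $P_NF(t)P_{N'}$ as a product of two Hilbert–Schmidt operators, each containing a factor of modulus $|F(t)|^{1/2}$, gives
$$\|P_NA_FP_{N'}\|_{\mathfrak S^1}\lesssim N^d\|F\|_{L^1_{t,x}}.$$
Interpolate with (6), giving this bound the weight $\vartheta=s/d$. Since $\vartheta+\frac{1-\vartheta}{1+d/2}=\frac12$ and $\vartheta+\frac{1-\vartheta}{d+2}=\frac1\beta$, we get
$$\|P_NA_FP_{N'}\|_{\mathfrak S^\beta}\lesssim N^s\|F\|_{L^2_{t,x}}.$$
Only the frequencies $|k|\le6N$ of $F$ contribute. So $F$ may be replaced by a smooth Fourier truncation $F_N$ to $|k|\le 7N$. The powers of $\Lambda$ contribute $N^{-2s}$, and hence
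$$\|P_NTP_{N'}\|_{\mathfrak S^\beta}\lesssim N^{-s}\|F_N\|_{L^2_{t,x}}.$$
For a fixed ratio $N'/N$, the blocks form an orthogonal direct sum. Since $\beta\ge2$ and $s>0$,
$$\|T_{\rm near}\|_{\mathfrak S^\beta}^2\lesssim\sum_NN^{-2s}\|F_N\|_{L^2_{t,x}}^2\lesssim\|F\|^2_{L^2H^{-s}}\le\|F\|^2_{L^2H^\sigma}.$$

*Far blocks.* Here one of $\langle\xi\rangle,\langle\eta\rangle$ is at least twice the other, so
$$\tfrac12\langle k\rangle\le\max(\langle\xi\rangle,\langle\eta\rangle)\le2|k|.$$
Write $\xi=y\,k/|k|+\xi_\perp$ with $\xi_\perp\perp k$. Both $|\xi|$ and $|\eta|$ are at least $|\xi_\perp|$. Thus $|\xi_\perp|\le2|k|$ and, for either sign of $\sigma$,
$$\langle\eta\rangle^\sigma\langle\xi\rangle^{-\sigma-2s}\lesssim\langle k\rangle^\sigma|\xi_\perp|^{-s}.$$
Consequently,
$$\|T_{\rm far}\|_{\mathfrak S^2}^2\lesssim\int\langle k\rangle^{2\sigma}\Big(\int_{|\xi_\perp|\le2|k|}\frac{d\xi_\perp}{|\xi_\perp|^{d-2}}\Big)\Big(\int_{\mathbb R}\big|\tilde F(-|k|^2-2|k|y,k)\big|^2dy\Big)dk .$$
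The first inner integral is over a ball in $\mathbb R^{d-1}$ and equals $C|k|$. The second equals $(2|k|)^{-1}\|\tilde F(\cdot,k)\|_2^2$. So $\|T_{\rm far}\|_{\mathfrak S^\beta}\le\|T_{\rm far}\|_{\mathfrak S^2}\lesssim\|F\|_{L^2H^\sigma}$. ∎

For $Q$ of finite rank with Schwartz kernel, put $\mathcal RQ=\rho_{S(t)QS(-t)}$. Then $\iint F\,\mathcal RQ=\operatorname{Tr}(A_FQ)$. By Lemma 5 with $\sigma=-s$ and duality, $\mathcal R$ extends to all of $\mathcal H^{s,\alpha}$, with
$$\|\mathcal RQ\|_X\lesssim\|Q\|_{\mathcal H^{s,\alpha}},\qquad\rho^\epsilon_{S(t)QS(-t)}=\mathcal R(J_\epsilon QJ_\epsilon).\tag{16}$$
The identity extends from finite rank because both sides are continuous in $Q$. Note also that $J_\epsilon QJ_\epsilon\to Q$ in $\mathcal H^{s,\alpha}$, and that mollification does not increase this norm.

## 5. The initial perturbation

**Lemma 6.** *Let $\Gamma:\mathbb R_+\to\mathcal H^{s,\alpha}$ satisfy $\|\Gamma(0)\|_{\mathcal H^{s,\alpha}}\le1$ and*
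$$\|\Gamma(t)-\Gamma(t')\|_{\mathcal H^{s,\alpha}}^\alpha\le\int_{t'}^tm\qquad(t'<t),$$
*where $m\ge0$ and $\int_0^\infty m\le1$. Then the density of $S(t)\Gamma(t)S(-t)$ exists and has norm $\lesssim1$ in $X$.*

*Proof.* Adding a multiple of $e^{-t}$ to $m$, assume that $m>0$ and $\int m=2$. For $n\ge0$, let $\mathcal P_n$ be the partition of $\mathbb R_+$ into $2^n$ intervals of equal $m$-mass. These partitions are nested. Put $\Gamma_n(t)=\Gamma(\inf I)$ for $t\in I\in\mathcal P_n$.

Then $\Gamma_0=\Gamma(0)$ and $\Gamma_n\to\Gamma$ uniformly. On each $I\in\mathcal P_n$, the difference $\Gamma_n-\Gamma_{n-1}$ is a constant $Q_I$ with $\|Q_I\|_{\mathcal H^{s,\alpha}}\lesssim2^{-n/\alpha}$. By (16),
$$\rho^\epsilon_{S(t)\Gamma(t)S(-t)}=\mathcal R(J_\epsilon\Gamma(0)J_\epsilon)+\sum_{n\ge1}\sum_{I\in\mathcal P_n}\mathbf 1_I(t)\,\mathcal R(J_\epsilon Q_IJ_\epsilon).$$
The intervals of $\mathcal P_n$ are disjoint. So the $n$th term has norm $\lesssim2^{n/2-n/\alpha}$ in $X$, uniformly in $\epsilon$. This is summable because $\alpha<2$. Each term converges in $X$ as $\epsilon\to0$, and hence so does the sum. ∎

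**Proposition 7.** *For bounded linear maps $U_1,U_2:H^s\to Y$ and $Q\in\mathcal H^{s,\alpha}$,*
$$\|\rho_{U_1(t)QU_2(t)^*}\|_X\lesssim\|U_1\|_{H^s\to Y}\|U_2\|_{H^s\to Y}\|Q\|_{\mathcal H^{s,\alpha}}.$$

*Proof.* Normalize the three norms to be $1$. The operators $\Omega_j(t)=\Lambda^sS(-t)U_j(t)\Lambda^{-s}$ are uniformly bounded on $L^2$. Take a singular value decomposition
$$R=\Lambda^sQ\Lambda^s=\sum_n\lambda_n|f_n\rangle\langle h_n|,\qquad\sum_n\lambda_n^\alpha=1.$$
Write $U_1\Lambda^{-s}f_n=S\phi_n+DG_n$ and put $m_n(t)=\|G_n(t)\|_{W^{s,\alpha}}^{4/3}$. Then $\int m_n\le1$. By (4), and because $3\alpha/4\ge1$,
$$\|(\Omega_1(t)-\Omega_1(t'))f_n\|_2^\alpha\lesssim\Big(\int_{t'}^tm_n\Big)^{3\alpha/4}\le\int_{t'}^tm_n .$$

Since $\alpha\le2$, Jensen's inequality gives, for any bounded $T$ and any orthonormal basis $(h_n)$,
$$\|T\|_{\mathfrak S^\alpha}^\alpha=\sum_n\langle h_n,(T^*T)^{\alpha/2}h_n\rangle\le\sum_n\|Th_n\|_2^\alpha .$$
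Completing our $(h_n)$ to a basis, we conclude that
$$\|(\Omega_1(t)-\Omega_1(t'))R\|_{\mathfrak S^\alpha}^\alpha\lesssim\int_{t'}^t\sum_n\lambda_n^\alpha m_n,\qquad\int_0^\infty\sum_n\lambda_n^\alpha m_n\le1 .$$
The same argument applies to $\Omega_2(t)R^*$.

Now $\Gamma(t)=S(-t)U_1(t)QU_2(t)^*S(t)$ satisfies $\Lambda^s\Gamma\Lambda^s=\Omega_1R\,\Omega_2^*$. The increment of this product is
$$(\Omega_1(t)-\Omega_1(t'))R\,\Omega_2(t)^*+\Omega_1(t')\big((\Omega_2(t)-\Omega_2(t'))R^*\big)^*.$$
So Lemma 6 applies to a constant multiple of $\Gamma$. ∎

Put $\mathcal I(V)=\rho_{U_VQ_{\rm in}U_{\bar V}^*}$. Proposition 7 and (7) give
$$\|\mathcal I(V)\|_X\lesssim\varepsilon_0,\qquad\|\mathcal I(V)-\mathcal I(V')\|_X\lesssim\varepsilon_0\|V-V'\|_X.\tag{17}$$

## 6. Proof of the theorem

**The linear response.** The multiplier of $\mathbf S$ gives
$$\widehat{\ell(V)}(t,k)=\int_0^t\big(ie^{i\tau|k|^2}-ie^{-i\tau|k|^2}\big)\,M(e^{-2i\tau k\cdot\xi})\,\hat V(t-\tau,k)\,d\tau .$$
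Here $M(e^{-2i\tau k\cdot\xi})=(2\pi)^{-d/2}\hat g(2\tau k)$. Also $\widehat{w*\varrho}=(2\pi)^{d/2}\hat w\hat\varrho$. Thus $\ell(w*\varrho)=-\mathcal L\varrho$, where
$$\widehat{\mathcal L\varrho}(t,k)=\int_0^tK(\tau,k)\hat\varrho(t-\tau,k)\,d\tau .$$
By (2) and $|\sin y|\le|y|$, we have $\sup_k\int_0^\infty|K(t,k)|\,dt<\infty$.

By Paley–Wiener, the Laplace transform identifies $L^2(\mathbb R_+)$ with the Hardy space of $\{\operatorname{Re}\lambda>0\}$. For each $k$, the operator $1+\mathcal L$ becomes multiplication by the bounded holomorphic function in (3). Its reciprocal is holomorphic and bounded uniformly in $k$. Hence $1+\mathcal L$ is boundedly invertible on $X$.

**Existence.** Since $\hat w$ is bounded, $V=w*\varrho$ satisfies $\|V\|_X\lesssim\|\varrho\|_X$. By Lemma 4 and (14),
$$\rho_{\gamma_V-g}=\mathcal I(V)-\mathcal L\varrho+\mathcal N(V).$$
So $\rho_{\gamma_V-g}=\varrho$ exactly when $\varrho$ is a fixed point of
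$$\Phi(\varrho)=(1+\mathcal L)^{-1}\big(\mathcal I(w*\varrho)+\mathcal N(w*\varrho)\big).$$
Consider the closed ball of small radius $\delta$ in $X$. By Proposition 3 and (17), on this ball $\Phi$ is bounded by $C(\varepsilon_0+\delta^2)$ and has Lipschitz constant at most $C(\varepsilon_0+\delta)$. Choose $\delta$ small and then $\varepsilon_0$ small. Then $\Phi$ is a contraction of the ball.

Let $\varrho$ be its fixed point, $V=w*\varrho$ and $Q=\gamma_V-g$. Then $\gamma_V$ solves (1) on $\mathbb R_+$, with $Q(0)=Q_{\rm in}$ and $\rho_Q=\varrho\in X$. If $Q_{\rm in}$ is self-adjoint, $\Phi$ preserves real functions, so $V$ is real and $Q(t)$ is self-adjoint.

**Continuity and scattering.** Put $R=\Lambda^sQ_{\rm in}\Lambda^s$ and $B_V(t)=(\Omega_V(t)-1)\Lambda^sg\Lambda^s$. Then
$$\Lambda^sS(-t)Q(t)S(t)\Lambda^s=\Omega_VR\,\Omega_{\bar V}^*+B_V\Omega_{\bar V}^*+B_{\bar V}^*.\tag{18}$$
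We have $R\in\mathfrak S^\alpha\subset\mathfrak S^2\subset\mathfrak S^\beta$. By (8), $\Omega_V$ and $\Omega_{\bar V}$ are continuous in operator norm and converge as $t\to\infty$.

By Lemma 4, (15) and (9),
$$B_V(t)=-i\Lambda^s\operatorname{Op}\Big(\int_0^t\mathbf S(-\tau)V\,d\tau\Big)\Lambda^s-i\Lambda^s\operatorname{Op}\Big(\int_0^t\mathbf S(-\tau)(Vz_V)\,d\tau\Big)\Lambda^s .$$
The first integral is continuous in $H^s(\mathfrak h)$, since $V\in L^1_{\rm loc}H^s$. By (10) and (11), the second is continuous in $H^s(\mathfrak h)$ and converges there as $t\to\infty$. By (15), $B_V$ is thus continuous in $\mathfrak S^2$, and its second term converges in $\mathfrak S^2$.

The increment of the first term over a bounded interval $I$ is $-i\Lambda^sA_{\mathbf 1_IV}\,g\Lambda^s$. Lemma 5 with $\sigma=s$, extended by density, gives
$$\|\Lambda^sA_{\mathbf 1_IV}\,g\Lambda^s\|_{\mathfrak S^\beta}\le\|\Lambda^sA_{\mathbf 1_IV}\Lambda^{-3s}\|_{\mathfrak S^\beta}\,\|\langle\xi\rangle^{4s}g\|_\infty\lesssim\|V\|_{L^2(I;H^s)}.$$
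So the first term is Cauchy in $\mathfrak S^\beta$ as $t\to\infty$. The same statements hold for $B_{\bar V}$.

It follows that (18) is continuous in $\mathfrak S^2$ and has a limit $\Lambda^sQ_+\Lambda^s$ in $\mathfrak S^\beta$. Conjugation by $S(t)$ is a strongly continuous group of isometries of each $\mathcal H^{s,p}$ with $p<\infty$. Therefore $Q\in C(\mathbb R_+;\mathcal H^{s,2})$ and
$$\|Q(t)-S(t)Q_+S(-t)\|_{\mathcal H^{s,\beta}}\to0\qquad(t\to+\infty).$$

**Negative times.** Let $\gamma^{\mathsf T}$ be the operator with kernel $\gamma(y,x)$. Transposition preserves densities and the $\mathcal H^{s,p}$ norms, and $\gamma(t)\mapsto\gamma(-t)^{\mathsf T}$ maps solutions of (1) to solutions. It replaces $g(\xi)$ by $g(-\xi)$. Since $\hat w$ is even, this replaces $K(t,k)$ by $K(t,-k)$, so (2) and (3) still hold. Apply the result for positive times to $g(-\cdot)$ and $Q_{\rm in}^{\mathsf T}$, and transform back. This gives the solution for $t\le0$ and the operator $Q_-$. ∎
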